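\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,booktabs,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PPP}{\textnormal{\textsc{PPP}}}
\newcommand{\IDP}{\textnormal{\textsc{IDPP}}}
\newcommand{\GCC}{\textnormal{\textsc{GCC}}}
\newcommand{\Prop}{\textnormal{\textsc{Propagate}}}
\newcommand{\Solve}{\textnormal{\textsc{Solve}}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\hole}{hole}
\DeclareMathOperator{\opt}{opt}

\title{Persistent Perfect Phylogeny in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

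\begin{document}
\maketitle

\begin{abstract}
The simplest model of evolution that lets a character disappear is the persistent, or Dollo-1, model: every binary character is gained at most once and lost at most once. The Persistent Perfect Phylogeny (\PPP) problem asks for such a tree, given $n$ species described by $m$ characters. With no losses the problem takes linear time, and with two losses per character it is NP-complete. The case of one loss goes back to the 1990s, and a preprint of Bonizzoni et al.\ presents a polynomial-time algorithm for it.

We solve \PPP{} in optimal, deterministic $\cO(nm)$ time. We then show that a persistent phylogeny with the fewest losses can be found in polynomial time, even if some losses are forbidden. Finally, we answer a question of Benham, Kannan and Warnow from 1995 on a common generalization of \PPP{} and Incomplete Directed Perfect Phylogeny. It is NP-complete, and it becomes polynomial as soon as any one of its four kinds of entries is disallowed.
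\end{abstract}

\section{Introduction}

In character-based phylogenetics, $n$ species are described by an $n\times m$ binary matrix that records which of $m$ characters each of them has. The task is to place the species at the leaves of a rooted tree, whose root has no characters, and to explain the matrix by gains and losses on the edges. In a directed \emph{perfect} phylogeny each character is gained at most once and never lost. Such a tree can be found in $\cO(nm)$ time~\cite{Gus91}. Bernardini, Bonizzoni and Gawrychowski~\cite{BBG}, improving on Pe'er et al.~\cite{PPSS}, achieved the same bound for the Incomplete Directed Perfect Phylogeny problem (\IDP), in which some entries are unknown.

Real characters do get lost, for example through deletions in tumor cells~\cite{EK}. The \emph{Dollo-$k$} model allows one gain and at most $k$ losses per character, and it is one of the motivations given in~\cite{BBG} for studying \IDP. Recognizing the matrices that fit this model is NP-complete for every fixed $k\ge2$~\cite{GGPSW}. This paper concerns $k=1$, known as the Persistent Perfect Phylogeny problem (\PPP{} for short).

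\paragraph{Related work.}
The question of the complexity of \PPP{} originates in~\cite{BKPW,GGPSW}. Bonizzoni et al.~\cite{BBDT} expressed the problem as a variant of \IDP{} with coupled unknown entries, and gave an algorithm exponential in $m$. Gusfield~\cite{Gus15} used integer programming. Bonizzoni, Della Vedova, Soto Gomez and Trucco gave a polynomial-time algorithm for matrices in which no character contains another~\cite{BDST25}. Their preprint~\cite{BDST16}, first posted in 2016 and since revised, presents a polynomial-time algorithm for all matrices, although the question was still described as open in 2025~\cite{FE}. That preprint is the closest earlier work, and our proofs are independent of it.

In \emph{constrained} \PPP~\cite{BCDT}, some zeros of the matrix are known not to result from a loss. Both versions are cases of the generalized character compatibility problem of Benham, Kannan and Warnow~\cite{BKW}. Here a character passes through the states $0\to1\to2$ (never gained, present, lost), making each transition at most once in the tree. An entry of the matrix is $0$, $1$, $2$ or $*$, where $*$ means ``$0$ or $2$''. We call this problem \GCC. Its complexity was asked in~\cite{BKW}. Benham et al.~\cite{BKPW} proved NP-completeness when completely unknown entries are also allowed. Ma\v{n}uch, Patterson and Gupta~\cite{MPG09,MPG11} studied the original question for restricted shapes of the tree, and left it open for general trees. The following table shows the situation.

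\begin{center}
\begin{tabular}{llll}
\toprule
\textbf{Entries} & \textbf{Problem} & \textbf{Earlier work} & \textbf{This paper}\\
\midrule
$0,1,2$ & perfect phylogeny & $\cO(nm)$~\cite{Gus91} & \\
$0,2,*$ & \IDP & $\cO(nm)$~\cite{BBG} & \\
$1,*$ & \PPP & polynomial~\cite{BDST16} & $\cO(nm)$\\
$0,1,*$ & constrained \PPP & exponential in $m$~\cite{BCDT} & polynomial\\
$1,2,*$ & \PPP{} with prescribed losses & & polynomial\\
$0,1,2,*$ & \GCC & open~\cite{BKW,MPG11} & NP-complete\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Our results and techniques.}
Our main result is that allowing one loss per character costs nothing asymptotically.

\begin{theorem}\label{thm:linear}
Given a binary $n\times m$ matrix, one can construct a persistent phylogeny, or report that none exists, in deterministic $\cO(nm)$ time.
\end{theorem}

The algorithm rests on one observation: if a character overlaps a cluster of the tree, then the places where it is gained and lost are both determined. A single guessed cluster thus starts a chain of forced ones. If the chain ends without a conflict, what remains is a collection of submatrices of the input, so the guess never has to be revised. We show that three guesses suffice at every step. We try them in lockstep and keep the first that succeeds, as Even, Itai and Shamir~\cite{EIS} do for 2-SAT. To reach linear time, we first reorder the species so that the columns consist of $\cO(m)$ intervals in total.

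The same observation lets us optimize over all persistent phylogenies. Suppose that each character $C$ has a cost function $f_C$ from sets of species to nonnegative integers. We require that $f_C$ is computable in polynomial time, is monotone under inclusion, and has $f_C(\emptyset)=0$. The \emph{cost} of a phylogeny is $\sum_C f_C(B_C)$, where $B_C$ is the set of species below the loss of $C$.

\begin{theorem}\label{thm:cost}
A persistent phylogeny of minimum cost, if one exists, can be found in polynomial time.
\end{theorem}

Taking $f_C(B)=1$ for $B\ne\emptyset$ minimizes the number of losses. Taking $f_C(B)=|B\cap Z_C|$, where $Z_C$ is the set of species that must not have lost $C$, solves constrained \PPP. The two objectives can be combined by weighting. Our last result shows where tractability ends.

\begin{theorem}\label{thm:gcc}
\GCC{} is NP-complete, even if every column contains a $1$. It is solvable in polynomial time on matrices that avoid any one of the symbols $0,1,2,*$.
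\end{theorem}

\paragraph{Paper organization.}
Section~\ref{sec:prel} restates \PPP{} in terms of set systems. Section~\ref{sec:simple} gives a simple polynomial-time algorithm, and Section~\ref{sec:linear} implements it in linear time. Sections~\ref{sec:cost} and~\ref{sec:gcc} prove Theorems~\ref{thm:cost} and~\ref{thm:gcc}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Basic definitions.}
We work in the word RAM model. Let $S$ be the set of species. We identify a character with the set $C\subseteq S$ of species that have it; different characters may give equal sets. A \emph{persistent phylogeny} is a rooted tree with leaf set $S$ and a binary vector at every node. The root has the zero vector, each leaf has its row of the matrix, and each character changes from $0$ to $1$ on at most one edge and from $1$ to $0$ on at most one edge. Allowing species at inner nodes makes no difference, as they can be moved to pendant leaves.

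Two sets \emph{overlap} if they intersect and neither contains the other. The \emph{components} of a list of nonempty sets are the connected components of its intersection graph.

A \emph{hierarchy} on $X$ is a family $\cH$ of subsets of $X$, called \emph{clusters}, that includes $\emptyset$, $X$ and all singletons, and in which no two sets overlap. The nonempty clusters form a rooted tree under inclusion, so we may speak of the \emph{children} of a cluster. A cluster $R$ is \emph{proper} if $2\le|R|<|X|$. There are fewer than $|X|$ proper clusters. For $Y\subseteq X$, the \emph{restriction} $\cH|_Y=\{R\cap Y:R\in\cH\}$ is a hierarchy on $Y$.

A set $U$ is a \emph{segment} of $\cH$ if $U=A\setminus B$ for clusters $B\subseteq A$. We call $(A,B)$ a \emph{representation} of $U$. For $U\neq\emptyset$, let $\tp(U)$ be the smallest cluster containing $U$, and let $\hole(U)=\tp(U)\setminus U$. If $(A,B)$ represents $U$, then $\hole(U)=\tp(U)\cap B$. Hence $U$ is a segment if and only if $\hole(U)$ is a cluster, and $\hole(U)\subseteq B$ for every representation.

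For $X\subseteq S$, the \emph{trace} of a character $C$ on $X$ is $C\cap X$. A \emph{solution for $X$} is a hierarchy on $X$ of which every trace is a segment. The restriction of a solution is again a solution.

\paragraph{Previous solutions.}
Bonizzoni et al.~\cite{BBDT} replace each character by two columns, one for its gain and one for its loss, and ask for a completion of these columns that has a perfect phylogeny. In our terminology their reformulation reads as follows.

\begin{lemma}\label{lem:equiv}
A persistent phylogeny exists if and only if $S$ has a solution. A solution can be turned into a phylogeny in $\cO(nm)$ time.
\end{lemma}

\begin{proof}
The leaf sets of the subtrees of a phylogeny, together with $\emptyset$, form a hierarchy. Each character is represented by the leaf sets below its gain and below its loss, taken to be empty when the event does not occur. Conversely, take the tree of a solution and add a new root above it. Gain each nonempty $C$ on the edge entering $\tp(C)$, and lose it on the edge entering $\hole(C)$ if this set is nonempty. Both nodes are found in $\cO(n)$ time by counting, bottom-up, the members of $C$ in every cluster.
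\end{proof}

The algorithms of~\cite{BBDT,BDST16,BDST25} build the tree from the root down, and their main task is to choose the character to be gained next. We will instead fix clusters anywhere in the tree.

\paragraph{Preliminary results.}
We need two facts about the segments of a hierarchy.

\begin{lemma}\label{lem:force}
If a segment $U$ overlaps a cluster $R$, then its only representation is $(R\cup U,\,R\setminus U)$. In particular, both of these sets are clusters.
\end{lemma}

\begin{proof}
Let $(A,B)$ represent $U$. The cluster $A\supseteq U$ meets $R$ and is not contained in it, so $R\subseteq A$. Thus $R\cap B=R\setminus U$, which is nonempty. Since $R$ meets $U$, it is not contained in $B$. Therefore $B\subseteq R$, which gives $B=R\setminus U$ and $A=B\cup U=R\cup U$.
\end{proof}

\begin{lemma}\label{lem:union}
If two segments $U,U'$ intersect, then $U\cup U'$ is a segment, and $\tp(U\cup U')$ equals $\tp(U)$ or $\tp(U')$.
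\end{lemma}

\begin{proof}
The two top clusters intersect, so we may assume $\tp(U')\subseteq\tp(U)$. Then $\tp(U\cup U')=\tp(U)$ and $\hole(U\cup U')=\hole(U)\setminus U'$. The set $U'$ meets $U$, so it is not contained in $\hole(U)$. It is therefore disjoint from $\hole(U)$, contains it, or overlaps it. In each case $\hole(U)\setminus U'$ is a cluster, in the last one by Lemma~\ref{lem:force}.
\end{proof}

\section{\PPP{} in Polynomial Time}\label{sec:simple}

Let $\cF$ be a hierarchy on $X$, with $|X|\ge2$. Suppose that for every $N\in\cF$ with $|N|\ge2$ we have a hierarchy $\cH_N$ on the set of children of $N$. Replace every cluster of every $\cH_N$ by the union of the children it consists of. The resulting sets form a hierarchy on $X$ that contains $\cF$: its tree is that of $\cF$, with each inner node $N$ expanded into the tree of $\cH_N$. We say that it is obtained by \emph{substitution}.

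Call $\cF$ \emph{closed} if every trace on $X$ is a segment of $\cF$ or overlaps no cluster of $\cF$. For $N\in\cF$ with $|N|\ge2$, let $X_N$ consist of one arbitrary species from each child of $N$. A closed hierarchy splits the problem, much as overlap components do for the consecutive ones property~\cite{FG}.

\begin{lemma}\label{lem:split}
Let $\cF$ be closed. Then $X$ has a solution if and only if every $X_N$ has one. Substituting any solutions for the sets $X_N$ into $\cF$ gives a solution for $X$.
\end{lemma}

\begin{proof}
Necessity follows by restriction. For the converse, identify the children of $N$ with the elements of $X_N$ and substitute. Segments of $\cF$ remain segments. Let $U$ be any other trace, so $|U|\ge2$, and let $N=\tp(U)$ in $\cF$. No child of $N$ contains or overlaps $U$, so $U$ is a union of children of $N$. A representation of $U\cap X_N$ in the solution for $X_N$ thus expands to a representation of $U$.
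\end{proof}

We obtain closed hierarchies by applying Lemma~\ref{lem:force} exhaustively. In the next procedure, $\cR$ and $\cU$ are lists of subsets of $X$.

\begin{framed}
\noindent$\Prop(X,\cR,\cU)$

\smallskip\noindent
Initially $\cF$ consists of $\emptyset$, $X$ and the singletons, a queue is empty, and all members of $\cU$ are \emph{pending}. To \emph{insert} a set, do nothing if it is in $\cF$, fail if it overlaps a member of $\cF$, and otherwise add it to $\cF$ and to the queue.
\begin{enumerate}
\item Insert every member of $\cR$.
\item While the queue is nonempty, extract a set $R$. Declare every pending $U$ that overlaps $R$ to be \emph{resolved} by the pair $(R\cup U,R\setminus U)$, and insert both sets of this pair.
\item Return $\cF$.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:prop}
\emph{(a)} If \Prop{} succeeds, then $\cF\supseteq\cR$ is a hierarchy, each resolved set is represented in $\cF$ by its pair, and no pending set overlaps a cluster of $\cF$.

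\emph{(b)} Suppose that all members of $\cU$ are segments of a hierarchy $\cH\supseteq\cR$. Then \Prop{} succeeds, $\cF\subseteq\cH$, and the pair of each resolved set is its only representation in $\cH$.
\end{lemma}

\begin{proof}
For (a), only proper clusters can be overlapped, and each of them has passed through the queue. For (b), Lemma~\ref{lem:force} shows by induction that every inserted set belongs to $\cH$, and it also gives the uniqueness.
\end{proof}

It remains to find a cluster to start from. Call a trace on $X$ \emph{trivial} if its size is at most $1$ or at least $|X|-1$. A trivial trace is a segment of every hierarchy on $X$. Let $\cU_X$ be the list of nontrivial traces. By Lemma~\ref{lem:prop}(a), every successful run with $\cU=\cU_X$ returns a closed hierarchy.

Suppose that $\cU_X$ is nonempty. List one of its components as $D_1,\ldots,D_q$ so that each set after the first meets an earlier one, and put $U_t=D_1\cup\dots\cup D_t$. If $U_q\neq X$, the only \emph{seed} is $U_q$. Otherwise, let $i$ be the least index with $|X\setminus U_i|\le1$, and let $j\ge i$ be the least index with $U_j=X$. Then $i\ge2$, and the seeds are
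\[
X\setminus U_{i-1},\qquad X\setminus D_i,\qquad X\setminus D_j .
\]
In both cases every seed $R$ satisfies $2\le|R|<|X|$.

\begin{lemma}\label{lem:seed}
If $X$ has a solution, then $\Prop(X,\{R\},\cU_X)$ succeeds for some seed $R$. If moreover $U_q=X$, then every solution for $X$ contains a seed.
\end{lemma}

\begin{proof}
If $U_q\ne X$, no member of $\cU_X$ overlaps $U_q$, and the run succeeds at once. Let $U_q=X$, and let $\cH$ be a solution. By Lemma~\ref{lem:union}, every $U_t$ is a segment of $\cH$. We have $X=U_{i-1}\cup D_i\cup D_j$. Here $D_i$ meets $U_{i-1}$, and $D_j$ meets $U_i$ because $|D_j|\ge2$. Two more applications of Lemma~\ref{lem:union} show that one of $U_{i-1},D_i,D_j$ has top cluster $X$. Its hole is a seed and belongs to $\cH$, so Lemma~\ref{lem:prop}(b) applies.
\end{proof}

The whole algorithm is the call $\Solve(S)$.

\begin{framed}
\noindent$\Solve(X)$
\begin{enumerate}
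\item If $\cU_X$ is empty, return the hierarchy on $X$ with no proper clusters.
\item Run $\Prop(X,\{R\},\cU_X)$ for all seeds $R$ in lockstep, one machine step of each run in turn. Stop when one run succeeds, and let $\cF$ be its result. If all runs fail, reject the input.
\item Call $\Solve(X_N)$ for every $N\in\cF$ with $|N|\ge2$, substitute the results into $\cF$, and return the outcome.
\end{enumerate}
\end{framed}

\begin{lemma}\label{lem:solve}
$\Solve(S)$ returns a solution if there is one, and rejects otherwise. It makes at most $2n$ calls, and the hierarchies chosen in step~2 have at most $n$ proper clusters in total.
\end{lemma}

\begin{proof}
Assume $n\ge2$. If $\cF$ has $r$ proper clusters, then $r\ge1$, and step~3 creates $r+1$ subproblems, each with at least two species. Counting the edges of the tree of $\cF$ gives
\[
\sum_N(|X_N|-1)=|X|-1 .
\]
Hence at any moment the recursion tree has at most $n-1$ leaves. Its number of leaves is one more than the sum of all values $r$, which gives both bounds. Correctness follows by induction from Lemmas~\ref{lem:split} and~\ref{lem:seed}.
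\end{proof}

A direct implementation therefore takes polynomial time.

\section{\PPP{} in $\cO(nm)$ Time}\label{sec:linear}

Fix any $k$ characters. Deleting from a persistent phylogeny the edges on which they change leaves at most $2k+1$ subtrees, and the $k$ states are constant on each. Thus a solvable matrix satisfies
\begin{equation}\label{eq:rows}
\text{every set of $k$ columns induces at most $2k+1$ distinct rows.}
\end{equation}
We first remove duplicate rows by radix sort. They can be restored at the end, by making all copies of a row children of the corresponding leaf. By~\eqref{eq:rows} we may now assume $n\le2m+1$.

Given an order of the species, a \emph{run} of a character is a maximal interval of species that have it. We find an order with few runs from a minimum spanning tree in the Hamming metric, a tool used for matrix products by Bj\"orklund and Lingas~\cite{BL}. To compute the distances in linear time we use a balanced tree over the characters, like the decomposition tree of~\cite{BBG}.

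\begin{lemma}\label{lem:order}
In $\cO(nm)$ time we can either correctly reject the input or order the species so that the characters have at most $9m$ runs in total.
\end{lemma}

\begin{proof}
Place the characters at the leaves of a complete binary tree, padded with fewer than $m$ empty characters. At a node $v$ of height $d$, group the species into classes according to their states in the $2^d$ characters below $v$. A class is determined by a pair of classes at the children of $v$. So the classes can be numbered by radix sort in $\cO(n)$ time per node, and $\cO(nm)$ time overall. If $v$ has more than $2^{d+1}+1$ classes, we reject by~\eqref{eq:rows}.

For each pair of classes at $v$, compute their Hamming distance on the characters below $v$. At an inner node this is the sum of two values stored at the children. The total time is
\[
\cO\Bigl(\sum_{d\ge0}\frac{m}{2^d}\min\{n,2^d\}^2\Bigr)
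=\cO\Bigl(\sum_{2^d\le n}m2^d+\sum_{2^d>n}\frac{mn^2}{2^d}\Bigr)=\cO(nm).
\]
At the root we obtain all distances between species. Prim's algorithm then finds a minimum spanning tree in $\cO(n^2)=\cO(nm)$ time.

A persistent phylogeny has at most $2m$ changes, and a depth-first traversal passes each of them twice. Its leaf order is thus a spanning path of weight at most $4m$, so we reject if the minimum spanning tree is heavier. Otherwise we list the species in a preorder of that tree. By the triangle inequality, the distances between consecutive species sum to at most $8m$. Every run starts at the first species or at one of these changes.
\end{proof}

From now on each character is stored as its list of runs. We also use the interval case of the set union algorithm of Gabow and Tarjan~\cite{GT}. Starting from $\{1,\ldots,n\}$, it executes any $t$ operations of the forms ``delete $x$'' and ``find the least remaining element that is at least $x$'' in $\cO(n+t)$ time.

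\begin{lemma}\label{lem:ops}
Given $X\subseteq S$, the list $\cU_X$ and the seeds can be computed in $\cO(m)$ time. An execution of $\Prop(X,\{R\},\cU_X)$ that creates $r$ proper clusters and resolves $k$ traces takes $\cO((r+1)m+kn)$ time.
\end{lemma}

\begin{proof}
For any $Q\subseteq S$, the prefix sums of the indicator vector of $Q$ give $|C\cap Q|$ for all characters $C$ in $\cO(n+m)=\cO(m)$ time. For $Q=X$ this identifies $\cU_X$. The same prefix sums map each run to an interval of $X$, so the members of $\cU_X$ are described by $\cO(m)$ nonempty intervals.

Bucket sort these intervals by their left ends and scan them. Link the current interval $I$ to the earlier interval $J^*$ with the largest right end, provided that they intersect. Any two intersecting intervals are then connected by links. Indeed, if $I$ meets an earlier $J$, then both $J$ and $J^*$ contain the left end of $I$. So $I$ is linked to $J^*$, and $J^*$ is connected to $J$ by induction. Viewing each link as an edge between traces, we get a subgraph of the intersection graph of $\cU_X$ with $\cO(m)$ edges and the same components. A graph search yields $D_1,\ldots,D_q$. We go through the intervals of $D_1,D_2,\ldots$ and delete their remaining species using~\cite{GT}. This gives all sizes $|U_t|$, and then the seeds, in $\cO(m)$ time.

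In \Prop, whether a trace $U$ overlaps an extracted set $R$ is determined by $|U|$, $|R|$ and $|U\cap R|$. So all tests for one $R$ cost $\cO(m)$. Resolving a trace requires two insertions. To insert $Q$, compute $|Q\cap N|$ for all nodes $N$ of the tree of $\cF$, bottom-up. This detects equality and overlap. If neither occurs, the children of $\tp(Q)$ contained in $Q$ are gathered under a new node. Each insertion takes $\cO(n)$ time.
\end{proof}

\begin{lemma}\label{lem:once}
Each character is resolved in at most one of the executions chosen in step~2 of \Solve.
\end{lemma}

\begin{proof}
A character whose trace on $X$ is trivial has a trivial trace on every subset of $X$. Consider a nontrivial trace $U$ in a call that chooses $\cF$. Every cluster of $\cF$ either contains $X_N$ or has at most one element in it. So if $U$ is resolved, and hence is a segment of $\cF$, it is trivial on every $X_N$.

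Suppose that $U$ stays pending, so that it overlaps no cluster. For $N\ne\tp(U)$, the set $U$ contains $N$, is disjoint from $N$, or lies within a child of $N$. In each case it is trivial on $X_N$. Thus the calls in which a character is nontrivial form a path in the recursion tree, and the path ends when the character is resolved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
There are at most three seeds, so a successful step~2 costs a constant times the execution that it chooses. By Lemmas~\ref{lem:solve}, \ref{lem:ops} and~\ref{lem:once}, the chosen executions cost $\cO(nm)$ in total. A step in which all executions fail occurs at most once. It costs $\cO(nm)$, because $r\le n$ and $k\le m$. The remaining work, including the substitution of trees, is $\cO(m)$ in each of at most $2n$ calls. Lemma~\ref{lem:equiv} then produces the phylogeny.
\end{proof}

The bound is optimal for matrix input with $n,m\ge4$. Consider the characters $\{1,2\}$, $\{2,3\}$, $\{3,4\}$, $\{1,4\}$ on four species. By Lemma~\ref{lem:seed} and symmetry, we may assume that a solution contains $\{1,2\}$. Lemma~\ref{lem:force} then forces the overlapping clusters $\{1,2,3\}$ and $\{1,2,4\}$, so there is no solution. Before accepting the zero matrix, an algorithm must therefore inspect each of $\lfloor n/4\rfloor\lfloor m/4\rfloor$ disjoint $4\times4$ blocks.

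Theorem~\ref{thm:linear} also covers the version of~\cite{BDST16} in which some characters $C$ are already present at the root. This means that their complements $S\setminus C$ must be clusters. In the first call we run \Prop{} with these complements as $\cR$, at a cost of $\cO(nm)$, and continue with step~3.

\section{Minimum-Cost \PPP{} in Polynomial Time}\label{sec:cost}

To optimize, we compare all successful guesses by dynamic programming. The subproblems come from a polynomial family of sets of species, in the spirit of Agarwala and Fern\'andez-Baca~\cite{AF}.

Assume $n\ge2$, and discard the characters with fewer than two species, which never need a loss. By monotonicity and the proof of Lemma~\ref{lem:equiv}, we must minimize $\sum_C f_C(\hole(C))$ over the solutions for $S$. Call a hierarchy on $X\subseteq S$ \emph{admissible} if
\begin{itemize}
\item every character $C\subseteq X$ is a segment, and
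\item $X\setminus C$ is a cluster for every character $C$ that overlaps $X$.
\end{itemize}
Its cost is $\sum_{C\subseteq X}f_C(\hole(C))$. Let $\opt(X)$ be the least cost of an admissible hierarchy on $X$, or $\infty$ if there is none. We want $\opt(S)$.

For $y\in S$ and $1\le t\le n$, consider the characters $C$ with $y\notin C$ and $|C|\le t$, and take the union of each of their components. Let $\cP$ consist of $S$ and all these unions. Then $|\cP|\le n^3+1$. We compute $\opt(X)$ for $X\in\cP$ in order of increasing size.

A \emph{guess} for $X$ is a triple $(x_1,x_2,t)$ with $x_1,x_2\in X$ and $1\le t<|X|$. Let $\cG$ consist of the characters $C\subseteq X$ such that
\[
x_1\in C\text{ and }|C|>t,\qquad\text{or}\qquad x_2\in C\text{ and }|C|>|X|-t .
\]
Give the pair $(A_C,B_C)=(X,X\setminus C)$ to each character that is in $\cG$ or overlaps $X$. Run \Prop{} with these sets $B_C$ as $\cR$, and with the characters $C\subseteq X$ outside $\cG$ as $\cU$. Discard the guess if the run fails. Otherwise let $\cF$ be the result, and give each resolved character the pair $(A_C,B_C)$ that resolves it. Call the characters that have received a pair \emph{settled}. They satisfy $C\cap X=A_C\setminus B_C$.

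Let $Y_1,\ldots,Y_p$ be the unions of the components of the pending characters. Discard the guess unless every $Y_i$ belongs to $\cP\setminus\{X\}$. The \emph{value} of a surviving guess is
\[
\sum_{i=1}^p\opt(Y_i)\;+\sum_{\substack{C\subseteq X\\ C\text{ contained in no }Y_i}}f_C(B_C).
\]

We use two properties of a successful run. First, $Y_i$ overlaps no cluster $R$ of $\cF$. Indeed, if $R\not\subseteq Y_i$, then every member of the component that meets $R$ lies inside $R$. By connectivity, $Y_i$ is then inside $R$ or disjoint from it. Second, if $Y_i\ne X$ and a settled character $C$ is not contained in $Y_i$, then
\begin{equation}\label{eq:above}
A_C\cap Y_i=\emptyset\quad\text{or}\quad Y_i\subsetneq A_C .
\end{equation}
This follows from the first property: we have $A_C=X$ or $A_C\supseteq C$, so $A_C\not\subseteq Y_i$.

\begin{lemma}\label{lem:sound}
Every surviving guess has value at least $\opt(X)$.
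\end{lemma}

\begin{proof}
Assume that the value is finite, and let $\cH_i$ be an optimal admissible hierarchy on $Y_i$. For each $i$, replace the clusters of $\cF$ contained in $Y_i$ by $\cH_i$. The sets $Y_i$ are disjoint and overlap no cluster of $\cF$, so the result is a hierarchy $\cH$. A character contained in $Y_i$ has the same hole in $\cH$ as in $\cH_i$.

Any other character $C$ that is contained in $X$ or overlaps $X$ is settled. By~\eqref{eq:above}, $A_C\in\cH$. We claim that also $B_C\in\cH$. This is clear unless $\emptyset\ne B_C\subseteq Y_i$ for some $i$. In that case $Y_i\subseteq A_C$ by~\eqref{eq:above}, and so $B_C=Y_i\setminus C$. Either this set is $Y_i$, or $C$ overlaps $Y_i$. In both cases $B_C\in\cH_i$.

Thus $\cH$ is admissible. Its cost is at most the value of the guess, since $\hole(C)\subseteq B_C$ for every $C$ in the second sum.
\end{proof}

\begin{lemma}\label{lem:complete}
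If $\opt(X)<\infty$, some guess survives and has value at most $\opt(X)$.
\end{lemma}

\begin{proof}
Let $\cH$ be optimal. Adding clusters preserves admissibility and can only shrink holes, so we may assume that $X$ has exactly two children $X_1,X_2$. Take $x_1\in X_1$, $x_2\in X_2$ and $t=|X_1|$.

Every member of $\cG$ meets both children, by its size. Conversely, suppose that $C\subseteq X$ meets both. Then $\hole(C)=X\setminus C$ lies within one child, so $C$ strictly contains the other, and $C\in\cG$. It follows that $\cR\subseteq\cH$. By Lemma~\ref{lem:prop}(b), the run succeeds, $\cF\subseteq\cH$, and $B_C$ is the hole of $C$ in $\cH$ for every settled $C\subseteq X$. Each pending character lies in $X_1$ or in $X_2$, so no $Y_i$ equals $X$.

Fix $Y=Y_i$, and let $C$ be a character that overlaps $Y$. It meets $X$, does not contain $X$, and is not pending, so it is settled. By~\eqref{eq:above}, $Y\subsetneq A_C$. The cluster $B_C$ then meets $Y$, but neither contains nor overlaps it. Hence
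\begin{equation}\label{eq:cross}
B_C=Y\setminus C\qquad\text{and}\qquad A_C\setminus Y\subseteq C .
\end{equation}
The first identity shows that $\cH|_Y$ is admissible. Holes can only shrink under restriction, so $\opt(Y)$ is at most what the characters contained in $Y$ pay in $\cH$. This gives the bound on the value.

It remains to show that $Y\in\cP$. Let $N$ be the smallest cluster of $\cF$ that strictly contains $Y$, and pick $y\in N\setminus Y$. Every character $C$ overlapping $Y$ has $A_C\supseteq N$, and thus contains $y$ by~\eqref{eq:cross}. So among the characters that avoid $y$ and have size at most $|Y|$, those meeting $Y$ are exactly the characters contained in $Y$. These are connected and cover $Y$. Hence they form a component whose union is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
By the two lemmas, $\opt(X)$ is the least value of a surviving guess, or $\infty$ if none survives. There are $\cO(n^3)$ sets in $\cP$ and $\cO(n^3)$ guesses for each, and every guess is evaluated in polynomial time. The proof of Lemma~\ref{lem:sound} constructs an optimal hierarchy.
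\end{proof}

\section{A Dichotomy for \GCC}\label{sec:gcc}

In an instance of \GCC, a character consists of three disjoint sets: its $1$-set $C$, its $0$-set $Z_C$ and its $2$-set $P_C$. A hierarchy \emph{satisfies} the character if $C$ has a representation $(A,B)$ with $P_C\subseteq B$ and $Z_C\cap A=\emptyset$. As in Lemma~\ref{lem:equiv}, the instance is solvable if and only if some hierarchy satisfies all characters. (When $A=B\neq\emptyset$, the two transitions are placed on a subdivided edge.) Deleting species or characters preserves solvability.

\paragraph{Matrices without zeros.}
When all sets $Z_C$ are empty, the method of Section~\ref{sec:simple} still works. However, a child of a cluster must now inherit the requirements of all its species. The next lemma shows that this is harmless.

\begin{lemma}\label{lem:merge}
Consider a solvable instance without zeros, and two species $x,x'$ that belong to the same $1$-sets. Delete $x$, and add $x'$ to every $2$-set that contained $x$. The resulting instance is solvable.
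\end{lemma}

\begin{proof}
Let $\cH$ satisfy all characters. Let $N=\tp(\{x,x'\})$, and let $W$ be the child of $N$ containing $x'$. We move the subtree $W$ to the place of the leaf $x$. Formally, put $\varphi(R)=(R\cup W)\setminus\{x\}$ if $x\in R$, and $\varphi(R)=R$ otherwise. The clusters containing $x$ form a chain, and every other cluster is inside $W$ or disjoint from it. Hence $\varphi(\cH)$ is a hierarchy on the remaining species.

Let $(A,B)$ witness that $\cH$ satisfies $C$. We show that $(\varphi(A),\varphi(B))$ is a witness in the new instance. The set $\varphi(B)$ contains $B\setminus\{x\}$, and it contains $x'$ if $x\in B$. So it contains the new $2$-set. It remains to check that $\varphi(A)\setminus\varphi(B)=C\setminus\{x\}$.

If $x\notin A$, nothing changes. If $x\in C$, then $x'\in C$ and $A\supseteq N$, so the pair becomes $(A\setminus\{x\},B)$. If $x\in B$, the new difference is $C\setminus W$, and we need $C\cap W=\emptyset$. This is clear if $A$ misses $W$. Otherwise $A\supseteq N$, so $x'\in A\setminus C=B$, and then $B\supseteq N\supseteq W$.
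\end{proof}

\begin{lemma}\label{lem:nozero}
\GCC{} on matrices without zeros can be solved in polynomial time.
\end{lemma}

\begin{proof}
Let $X$ be the current set of species. Characters with $C=\emptyset$ are satisfied by $(X,X)$ and can be dropped. The components of the sets $C\cup P_C$ can be solved separately and joined under a common root, together with any uncovered species. So assume that these sets are connected and cover $X$, and that $|X|\ge2$.

Call a hierarchy $\cF$ \emph{good} if, for each character $C$ that it does not satisfy, $C$ is a union of children of some cluster $N\supseteq P_C$. Assign the character to one such $N$. Let $I_N$ be the instance whose species are the children of $N$ and whose characters are those assigned to $N$. A child has entry $1$ if it lies in $C$, entry $2$ if it meets $P_C$, and entry $*$ otherwise. If all $I_N$ are solvable, substitution solves the original instance. Conversely, $I_N$ arises from the original by deleting characters and species and then applying Lemma~\ref{lem:merge} repeatedly. So it is solvable whenever the original is.

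For each character $C$, run \Prop{} with $\cR=\{X\setminus C\}$ and with all $1$-sets as $\cU$. If some run returns a good hierarchy, recurse on its instances $I_N$. Otherwise reject. The chosen hierarchy satisfies $C$ through $(X,X\setminus C)$, and every other character goes to at most one $I_N$. So there are at most $m$ such rounds, and the time is polynomial.

We must show that a solvable instance is not rejected. Let $\cH$ satisfy all characters, and refine it so that $X$ has two children. By connectivity some $C\cup P_C$ meets both. The witness for $C$ is then $(X,X\setminus C)$, so $X\setminus C\in\cH$. By Lemma~\ref{lem:prop}(b), the run for $C$ returns a hierarchy $\cF\subseteq\cH$ that satisfies every resolved character.

Let $D$ be a pending character, and let $N$ be the smallest cluster of $\cF$ containing $D\cup P_D$. If $|N|=1$, then $\cF$ satisfies $D$. Otherwise $D$ is a union of children of $N$, unless $D\subsetneq R$ for a child $R$. Suppose the latter, so that $P_D\not\subseteq R$, and let $(A,B)$ be a witness for $D$ in $\cH$. Then $A\supseteq R$. The cluster $B$ contains $R\setminus D$ and a species outside $R$, but it misses $D$. So $B$ overlaps $R$, a contradiction. Hence $\cF$ is good.
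\end{proof}

\paragraph{The general case.}
The following reduction uses all four symbols.

\begin{lemma}\label{lem:hard}
\GCC{} is NP-hard, even if all $1$-sets are nonempty.
\end{lemma}

\begin{proof}
We reduce from 3-SAT. Let the variables be numbered $1,\ldots,\nu$, and let clause $\gamma$ have literals $\ell_{\gamma,t}$, where $t\in\mathbb{Z}_3$. We introduce a species $h$, a species for each of the $2\nu$ literals, and species $a_{\gamma,t},b_{\gamma,t}$. For all $\gamma$ and $t$ we form the two \emph{triples}
\[
(a_{\gamma,t},\,b_{\gamma,t}\mid\ell_{\gamma,t})
\qquad\text{and}\qquad
(a_{\gamma,t+1},\,h\mid b_{\gamma,t}).
\]
Each triple $\tau$ gets one more species $p_\tau$. Let $M_0$ consist of all species $a_{\gamma,t}$, $b_{\gamma,t}$ and $p_\tau$. Let $M_j$ be $M_{j-1}$ together with the two literals of variable $j$. The characters are as follows.
\begin{itemize}
\item For each triple $\tau=(x,y\mid z)$: the $1$-set is $\{p_\tau\}$, the $2$-set is $\{x,y\}$, and the $0$-set is $\{z\}$.
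\item For each literal $\ell$ of variable $j$: the $1$-set is $M_{j-1}\cup\{\ell\}$, the $2$-set is $\{h\}$, and the $0$-set is empty.
\end{itemize}

Suppose that a hierarchy satisfies all characters. For each triple $(x,y\mid z)$, some cluster then contains $x$ and $y$ but not $z$. Let $d(s)$ be the number of clusters containing both $s$ and $h$. Every cluster containing $h$ has the form $\{s:d(s)\ge\alpha\}$, and $d$ is constant on every other cluster. In particular, the $1$-set of a literal character has the form $\{s:\alpha\le d(s)<\beta\}$.

Let $\delta=\max_{s\in M_0}d(s)$, and call a literal $\ell$ \emph{selected} if $d(\ell)\le\delta$. Complementary literals $\ell,\ell'$ cannot both be selected: if $d(\ell)\le d(\ell')\le\delta$, then $\ell'$ would belong to the $1$-set of the character of $\ell$. So some assignment makes all selected literals true.

Suppose that a clause has no selected literal, and drop the index $\gamma$. Then $d(\ell_t)>d(a_t)$ for all $t$. The cluster for $(a_t,b_t\mid\ell_t)$ therefore does not contain $h$, which gives $d(a_t)=d(b_t)$. The cluster for $(a_{t+1},h\mid b_t)$ gives $d(b_t)<d(a_{t+1})$. Thus $d(a_0)<d(a_1)<d(a_2)<d(a_0)$, which is impossible. The formula is therefore satisfiable.

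Conversely, take a satisfying assignment. Let $u_j$ be the true and $w_j$ the false literal of variable $j$. For each clause choose $t$ with $\ell_t$ true, and form four \emph{clause groups} in the order
\[
\{b_t\},\quad\{a_{t+1},b_{t+1}\},\quad\{a_{t+2},b_{t+2}\},\quad\{a_t\}.
\]
Consider the sequence of groups
\[
\{u_\nu\},\ldots,\{u_1\},\quad\text{the clause groups, clause by clause},\quad\{w_1\},\ldots,\{w_\nu\},\{h\}.
\]
The groups and the unions of the suffixes of this sequence define a tree on all species except the $p_\tau$. Each triple $\tau=(x,y\mid z)$ has a node $v_\tau$ that contains $x$ and $y$ but not $z$:
\begin{itemize}
\item if $y=h$, take the suffix starting at the group of $x$;
\item for the triple $(a_t,b_t\mid\ell_t)$ of the chosen literal, take the suffix starting at $\{b_t\}$;
\item for the other triples, take the group $\{x,y\}$.
\end{itemize}
For each $\tau$ in turn, subdivide the edge entering $v_\tau$ and attach $p_\tau$ to the new node. In the final tree, this node and its other child are a witness for the character of $\tau$.

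For a literal $\ell$, let $L(\ell)$ be the final leaf set of the node of the suffix starting at $\{\ell\}$. Its two children are $\{\ell\}$ and $L(\ell)\setminus\{\ell\}$. Every $p_\tau$ lies in $L(u_1)\setminus L(w_1)$, so
\[
M_{j-1}\cup\{u_j\}=L(u_j)\setminus L(w_j),\qquad
M_{j-1}\cup\{w_j\}=\bigl(L(u_j)\setminus\{u_j\}\bigr)\setminus\bigl(L(w_j)\setminus\{w_j\}\bigr).
\]
Both subtracted clusters contain $h$, so the literal characters are satisfied too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gcc}]
A hierarchy is a certificate of polynomial size, so \GCC{} is NP-complete by Lemma~\ref{lem:hard}. Without $0$, apply Lemma~\ref{lem:nozero}. Without $2$, apply Theorem~\ref{thm:cost} with $f_C(B)=|B\cap Z_C|$ and test whether the optimum is zero. Without $1$, each character asks only for a cluster that contains $P_C$ and avoids $Z_C$. This is \IDP, which takes $\cO(nm)$ time~\cite{BBG}. Without $*$, the witness of each character must be $(C\cup P_C,P_C)$, and it suffices to check that no two of these sets overlap.
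\end{proof}

\end{document}
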